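\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\nb}{\bar\nabla}
\newcommand{\uu}{{\bf u}}
\newcommand{\vv}{{\bf v}}
\newcommand{\PP}{{\cal P}}
\begin{document}

\title{Flux-independent levels of magnetic Schr\"odinger operators:\\
completeness of the Laplace method on curved surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L$ be a Schr\"odinger operator with smooth magnetic field and potential on a closed
surface of genus $g\ge 2$, and let $2\pi b$ be the total flux. We find all the levels of $L$ which do
not depend on the Aharonov-Bohm fluxes. We also find all the eigenvalues of the
corresponding periodic operator on the universal covering, where $b$ may be any real number.
In both problems $\lambda$ occurs if and only if the chain of Laplace transformations of
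$L-\lambda$, possibly a singular one, terminates at a step $N$ with $|b|>(2N+1)(g-1)$.
The multiplicity is then $|b|-(2N+1)(g-1)$. In particular, there are only finitely many such levels,
and they are determined by an explicit local condition.
\end{abstract}

\section{Introduction}

The Landau levels have been known since 1930, but it was understood much later that their
degeneracy does not require a homogeneous field. Aharonov and Casher \cite{AC} and, for periodic
fields, Dubrovin and Novikov \cite{DN} showed that the lowest level survives whenever the operator
is factorisable. Novikov and Veselov \cite{NV} obtained excited levels of the same kind by applying
Laplace transformations to a factorisable operator. Ferapontov and Veselov \cite{FV} carried both
constructions over to curved surfaces.

On a closed surface of genus $g$ the magnetic field determines the operator only up to $2g$
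Aharonov-Bohm fluxes, and the levels constructed in \cite{FV} do not depend on them.
The related problem on the universal covering is to find the eigenvalues, or flat bands, of a periodic
operator (see \cite{KOS,CHMM} for this setting). It is natural to ask whether the method is
complete: does every such level come from a chain of Laplace transformations?

In the flat case with constant field and rational flux, Klopp \cite{Kl} proved that a generic periodic
potential gives no eigenvalues, and asked whether a non-constant one can give any. Danilov used
nonsingular Laplace chains to produce examples, and he found restrictions on the eigenvalues when $1/b$ is
an integer (see \cite{Da} and the references there). For $g\ge2$ the answer is classical when the
curvature, the field and the potential are all constant \cite{Co}. We know of no earlier
classification for variable coefficients.

In this paper we prove that for $g\ge 2$ the method is complete, provided singular chains are
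allowed. Our main result (Theorem 4) says that, in both problems, the multiplicity of $\lambda$ is
$$
m(\lambda)=\max\{\,|b|-(2N+1)(g-1),\,0\,\}
$$
if the Laplace chain of $L-\lambda$ terminates at step $N$, and is zero if the chain does not terminate.
The metric, the field and the potential are arbitrary smooth ones. On the universal
covering no rationality of the flux is assumed.

In section 2 we express termination by determinants which, unlike the chain itself, are always smooth.
Such formulae go back to Darboux \cite{D}. In section 3 we associate an elliptic complex with a
terminating chain and obtain the level from the Index theorem. This extends the construction of
\cite{NV,FV} to singular chains.

Section 4 contains the converse, which is the main part of the paper. Following Thomas \cite{Th},
we make the fluxes complex and large. We do this in the direction of a holomorphic differential.
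Its zeros are stationary points of the phase, as in the work of Bukhgeim \cite{Bu} and
Guillarmou and Tzou \cite{GT} on inverse problems. The new step is to perform the Laplace
transformations only near these zeros. This lowers the degree of the limiting problem, which can then be
solved by the residue theorem.

In the last section we state the classification and discuss some examples.

\section{Laplace transformations and their determinants: local theory}

Let $M^2$ be a closed connected oriented surface of genus $g\ge2$ with a smooth metric
$ds^2=dzd\bar z/h^2$. We write $d\sigma$ for the area element,
$\Delta_h=4h^2\partial\bar\partial$ for the Laplace-Beltrami operator and $K=\Delta_h\ln h$ for the
Gaussian curvature. Let $B$ and $U$ be smooth real functions. In the notation of \cite{FV}, the
Schr\"odinger operator with magnetic field $B$ and potential $U$ is
$$
L=-4h^2\nabla\nb+B+U,\qquad [\nabla,\nb]=\kappa=\frac{B}{2h^2},
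$$
where $\nabla,\nb$ are the covariant derivatives of a unitary connection. Complex conjugation
changes the sign of $B$, so from now on we assume that
$$
b=\frac1{2\pi}\int_{M^2}B\,d\sigma\ge0 .
$$
The equation $L\psi=\lambda\psi$ takes the form
\begin{equation}\label{eq}
\nabla\nb\psi=w\psi,\qquad w=\frac{U+B-\lambda}{4h^2}.
\end{equation}

Put $\psi_0=\psi$, $w_{-1}=w-\kappa$ and $c_0=1$. As long as $c_j=w_0\cdots w_{j-1}$ is nonzero,
define
\begin{equation}\label{chain}
\nb_j=c_j\nb c_j^{-1},\qquad \psi_{j+1}=\nb_j\psi_j,\qquad
w_j=w_{j-1}+\kappa-\partial\bar\partial\ln|c_j| .
\end{equation}
Thus $w_0=w$ and $[\nabla,\nb_j]=w_j-w_{j-1}$. By induction, (\ref{eq}) implies
\begin{equation}\label{lap}
\nabla\psi_{j+1}=w_j\psi_j,\qquad \nb_j\nabla\psi_j=w_{j-1}\psi_j .
\end{equation}
This is the {\it Laplace chain} of $L-\lambda$, taken in the direction of decreasing flux. The functions
$W_j=4h^2w_j$ do not depend on the coordinate and satisfy
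\begin{equation}\label{toda}
\begin{gathered}
W_{j+1}=2W_j-W_{j-1}+2K-\Delta_h\ln|W_j|,\\
W_{-1}=U-B-\lambda,\qquad W_0=U+B-\lambda .
\end{gathered}
\end{equation}
We call a point {\it $n$-regular} if near it one of the following holds:

(a) $w_0,\dots,w_{n-1}$ are defined and nonzero;

(b) for some $k<n$, the functions $w_0,\dots,w_{k-1}$ are defined and nonzero, and $w_k\equiv0$.

\noindent Such points form an open dense set.

The chain becomes singular at the zeros of the $w_j$, so we need another description of it.
Let $\PP_k$ be the bundle of operators $P=\sum_{j=1}^ka_j\nb^j$, and let $\PP=\bigcup\PP_k$.
Modulo left multiples of $\nabla\nb-w$ there is a unique decomposition
$$
\nabla\circ P\equiv\nabla'P+p(P),\qquad \nabla'P\in\PP,
$$
where $p(P)$ is a function. Here $p$ is a linear form on $\PP$, and $\nabla'\nb^j\in\PP_{j-1}$.
Together with $\nb P=\nb\circ P$, the operator $\nabla'$ defines a connection on $\PP$, and hence on
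linear forms. Write $e_1$ for $\nb$ regarded as an element of $\PP$. The relation
$[\nabla,\nb]\circ P=\kappa P$ gives
\begin{equation}\label{curv}
\nb p=0,\qquad [\nabla',\nb]P=\kappa P+p(P)e_1 .
\end{equation}
Put $p_0=p$, $p_{i+1}=-\nabla'p_i$, $T_0=1$ and
$$
T_j=\det\bigl(p_i(\nb^k)\bigr)_{0\le i<j,\ 1\le k\le j}.
$$
These are differential polynomials in $w$ and $\kappa$. For example,
$$
T_1=w,\qquad T_2=w^2(w+\kappa)-w\,\partial\bar\partial w+\partial w\,\bar\partial w .
$$
A change of coordinate acts triangularly on the rows and the columns, and
$T_j\,(dzd\bar z)^{j(j+1)/2}$ is invariant.

Where the chain is defined, let $e_j\in\PP_j$ be the operator $\psi\mapsto\psi_j$.
We have $p(e_1)=w_0$ and $\nabla'e_1=0$. For $j>1$, the relations (\ref{lap}) give $p(e_j)=0$ and
$\nabla'e_j=w_{j-1}e_{j-1}$. Hence the matrix $p_i(e_k)$ is triangular, with $p_i(e_{i+1})=c_{i+1}$, and
\begin{equation}\label{T}
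T_j=c_1\cdots c_j,\qquad w_j=w+j\kappa-\partial\bar\partial\ln|T_j| .
\end{equation}
In case (b), the span of $\nb^ie_{k+1}$, $i\ge0$, has codimension $k$ in $\PP$. It is invariant under
$\nabla'$ and $\nb$, and it is killed by all the $p_i$. So in this case $T_j=0$ for all $j>k$.

Since regular points are dense, it follows that the $T_j$ are real and that $T_j\equiv0$ implies
$T_{j+1}\equiv0$. We say that the chain {\it terminates at step $N$} if $T_N\not\equiv0$ and
$T_{N+1}\equiv0$ on $M^2$.

\begin{theorem}
Suppose that the chain terminates at step $N$. Then $T_N$ has finitely many zeros, and on an open dense set
$w_0\cdots w_{N-1}\ne0$ and $w_N=0$. For some integer $s\ge0$ we have
\begin{equation}\label{energy}
\frac1{2\pi}\int_{M^2}(\lambda-U)\,d\sigma=(2N+1)b-2N(N+1)(g-1)+2s .
\end{equation}
Moreover, there is a smooth bundle $Y$ of rank $N$ over $M^2$, consisting of linear forms on $\PP$, which
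is invariant under $\nabla'$ and $\nb$, contains $p$, and is spanned by $p_0,\dots,p_{N-1}$ wherever $T_N\ne0$.
\end{theorem}

{\bf Proof.} At an $(N+1)$-regular point with $T_N\ne0$ we must be in case (b) with $k=N$. By (\ref{T})
and continuity,
\begin{equation}\label{PL}
\partial\bar\partial\ln|T_N|=w+N\kappa\quad\mbox{wherever } T_N\neq0 .
\end{equation}
Subtract from $\ln|T_N|$ a smooth local solution of the same equation. The difference is harmonic off the
zeros of $T_N$ and tends to $-\infty$ at them, so it is subharmonic. As $M^2$ is connected, it is
not identically $-\infty$ on any open set.

Near a zero $z=0$ we have $|T_N|\le C|z|$, so each zero carries at least a unit Riesz mass. Therefore the
zeros are isolated, and near each of them $T_N$ is $|z|^{2s'}$ times a smooth nonvanishing function.
Since $T_N$ is smooth, $s'$ is an integer. Let $s$ be the sum of these integers.
Integrating (\ref{PL}) and using the Gauss-Bonnet formula, we get
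$$
\frac1\pi\int w\,dxdy+Nb=N(N+1)(g-1)-s ,
$$
which is (\ref{energy}).

It remains to construct $Y$. The operator $\nabla'$ makes $\PP_k^*$ an antiholomorphic bundle.
For $k\ge N$ the forms $p_0,\dots,p_{N-1}$ span a subbundle $Y_k\subset\PP_k^*$ over
$\{T_N\ne0\}$. On an open dense set it is the annihilator of the span of the $\nb^ie_{N+1}$, so it is
$\nabla'$-invariant. The element $\nb\wedge\dots\wedge\nb^N$ of $\Lambda^N\PP_k$ is killed by $\nabla'$. Hence
$$
T_N^{-1}\,p_0\wedge\dots\wedge p_{N-1}
$$
is an antiholomorphic section of $\Lambda^N\PP^*_k$. At a zero of $T_N$ it has a pole of order at most $2s'$.
Therefore $Y_k$ extends to a subbundle over the whole surface.

The orders of the poles are bounded and do not decrease with $k$, so they stabilise. This means that for
large $k$ the restrictions $Y_{k+1}\to Y_k$ are isomorphisms. Let $Y$ be the limit. The required properties
hold on an open dense set, and so they hold everywhere by continuity. $\square$

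\section{Global geometry and existence of the levels}

We consider two spectral problems simultaneously.

In the {\it closed problem} $b$ is an integer and $L$ acts on the sections of a $U(1)$-bundle $E$ over $M^2$.
The connection is determined by $B$ up to a flat one, that is, up to the Aharonov-Bohm fluxes.
Let $m(\lambda)$ be the minimum of $\dim\ker(L-\lambda)$ over all the fluxes.
By analytic perturbation theory the minimum is attained outside a proper analytic subset.
Thus $m(\lambda)>0$ means that $\lambda$ is a level for all values of the fluxes.

In the {\it periodic problem} $b$ is real and $L$ acts in $L^2$ on the universal covering.
It commutes with the magnetic translations, which form a projective representation of $\pi_1(M^2)$.
For a closed invariant subspace, let $\dim$ denote the von Neumann dimension: the integral over a
fundamental domain of the diagonal of its orthogonal projection. We use its standard properties \cite{At,Lu}.
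It vanishes only on the zero subspace. It does not decrease under injective bounded equivariant maps.
It is finite for the spectral subspaces of self-adjoint periodic elliptic operators corresponding to bounded
intervals, and it is continuous along decreasing families of such subspaces.
Put $m(\lambda)=\dim\ker(L-\lambda)$. Thus $m(\lambda)>0$ means that $\lambda$ is an eigenvalue.

In the periodic problem we regard functions on the covering as sections of a bundle $E$ over $M^2$, whose
fibre is the $\ell^2$-space of the preimages of a point. Over a disc, $E$ is a line bundle tensored with a fixed
Hilbert space, and the magnetic translations act on the second factor. Local estimates for scalar operators in
$L^2$-Sobolev norms therefore hold for $E$. All the maps constructed below are built from such operators
and are equivariant.

We need two known facts. The first is the Index theorem, in the periodic problem in its $L^2$ form
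(\cite{At}, and \cite{Gr} for projective actions). It says that an elliptic operator with coefficients in $E$
has the index given by the usual formula, with $b$ as the degree of $E$. In particular, $\nb$ has index $b-g+1$.

The second fact concerns a holomorphic line bundle $\cal L$ over $M^2$. With $t_+=\max(t,0)$,
\begin{equation}\label{h0}
\dim H^0(E\otimes{\cal L})=(d-g+1)_+,\qquad d=b+\deg{\cal L}.
\end{equation}
The same holds for the conjugate bundle $\bar E$, with $-b$ in place of $b$. In the closed problem this is
true for generic fluxes. In the periodic problem we multiply the metrics by periodic functions to make
the curvatures constant. We then obtain the holomorphic functions in the unit disc which are square integrable with
the weight $(1-|z|^2)^{\alpha-2}$, where $\alpha=d/(g-1)$. This space is zero for $\alpha\le1$. For $\alpha>1$ its
reproducing kernel has density $(\alpha-1)/4\pi$ with respect to the hyperbolic area, and the fundamental
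domain has area $4\pi(g-1)$. This gives (\ref{h0}).

Suppose now that the chain terminates at step $N$, and let $Y$ be the bundle of Theorem 1.
We denote the connection on $Y\otimes E$ again by $\nabla,\nb$. Consider the sequence
$$
\Gamma(E)\oplus\Gamma(Y\otimes E)\stackrel{d_0}{\longrightarrow}
\Omega^{0,1}(E)\oplus\Omega^1(Y\otimes E)\stackrel{d_1}{\longrightarrow}\Omega^2(Y\otimes E),
$$
given in a local coordinate by
$$
d_0(\psi,y)=\bigl(\nb\psi-y(e_1),\ \nabla y-p\psi,\ \nb y\bigr),\qquad
d_1(\alpha,\beta,\gamma)=\nb\beta-\nabla\gamma+p\alpha .
$$
By (\ref{curv}) we have $\nb p=0$ and $[\nabla,\nb]y=-p\,y(e_1)$, so $d_1d_0=0$.

Up to terms of order zero, $d_0+d_1^*$ is the direct sum of $\nb$ on $E$ and the de Rham operator
from even to odd forms with coefficients in $Y\otimes E$. Hence it is elliptic, with index
$$
b-g+1+N(2-2g).
$$
Since $d_1d_0=0$, its kernel is $\ker d_0\oplus\ker d_1^*$.

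By duality, an element of $\ker d_1^*$ is a parallel section of $Y^*\otimes\bar E$ killed by $p$.
It is then killed by all the $p_i$, and so it is zero.

If $(\psi,y)\in\ker d_0$, then
$$
\nabla\nb\psi=(\nabla y)(e_1)+y(\nabla'e_1)=p(e_1)\psi=w\psi .
$$
Also $y(\nb^j)=\nb^j\psi$, so $y$ is determined by $\psi$. Thus $\ker d_0$ embeds in $\ker(L-\lambda)$.
In the closed problem this is true for all the fluxes. We have proved

\begin{theorem}
If the chain terminates at step $N$, then in both problems
$$m(\lambda)\ge b-(2N+1)(g-1).$$
\end{theorem}

\section{Large complex fluxes and the upper bound}

For a closed complex 1-form $\eta$ on $M^2$, let $L_\eta$ be the operator obtained by adding $\eta$ to the
connection. Locally $L_\eta=e^{-F}Le^F$, where $dF=\eta$.

\begin{lemma}
For every $\eta$ we have $\dim\ker(L_\eta-\lambda)\ge m(\lambda)$.
\end{lemma}

{\bf Proof.} In the closed problem the inequality defines a complex analytic subset of $H^1(M^2,{\mathbb C})$.
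This subset contains all the purely imaginary classes, so it is the whole space.

In the periodic problem we use the subharmonicity of the Fuglede-Kadison determinant (cf.\ \cite{Br,Li}).
An imaginary form is removed by conjugation with a function of modulus one, which does not change the dimension.
So let $\eta$ be real and put $d(\zeta)=\dim\ker(L_{\zeta\eta}-\lambda)$. Then $d=m(\lambda)$ on the imaginary axis.

Fix $R>1$. The difference $L_{\zeta\eta}-L$ has order one. Let $\Pi$ be the spectral projection of $L$ for a
sufficiently long bounded interval containing the bottom of the spectrum. Then
$(1-\Pi)(L_{\zeta\eta}-\lambda)(1-\Pi)$ is invertible on the range of $1-\Pi$ for $|\zeta|\le R$. The Schur
complement $S(\zeta)$ is a holomorphic family of bounded operators on the range of $\Pi$, which has finite
dimension, and $\dim\ker S(\zeta)=d(\zeta)$.

For $\delta>0$ the function $\phi_\delta={\rm tr}\ln(S^*S+\delta)$ is subharmonic, because
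$$
\partial_\zeta\partial_{\bar\zeta}\phi_\delta=
\delta\,{\rm tr}\bigl[(S^*S+\delta)^{-1}S'^*(SS^*+\delta)^{-1}S'\bigr]\ge0 .
$$
As $\delta\to0$, the quotient $\phi_\delta/|\ln\delta|$ converges boundedly to $-d$. Apply the Poisson inequality in
the half-disc $|\zeta|<R$, ${\rm Re}\,\zeta>0$, and pass to the limit. Since $d\ge0$, we get
$d(1)\ge\mu_R\,m(\lambda)$, where $\mu_R$ is the harmonic measure of the diameter at $\zeta=1$.
Finally, $\mu_R\to1$ as $R\to\infty$. $\square$

\medskip
We shall take $\eta=\tau\omega$, where $\omega$ is a holomorphic differential and $\tau\to+\infty$.
We have to control the phases of $e^{\tau\int\omega}$ at the zeros of $\omega$.

\begin{lemma}
Let an open dense subset of $M^2$ be given. Every non-empty open set of holomorphic differentials contains a differential
$\omega$ whose set of zeros $D$ lies in this subset, consists of simple zeros, and has the following property.

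For any signs $\sigma_x=\pm1$, $x\in D$, there are numbers $\theta_x$ with $\sigma_x\theta_x\in\{1,i\}$, a
sequence $\tau\to+\infty$ and smooth functions $\theta:M^2\to U(1)$, depending on $\tau$, such that
$$
\theta(x)=\theta_x,\qquad \theta^{-1}d\theta=\tau(\omega-\bar\omega)-\varepsilon .
$$
Here the closed forms $\varepsilon$ tend to zero in $C^\infty$ and vanish on prescribed disjoint discs around the zeros.
\end{lemma}

{\bf Proof.} The canonical system has no base points. So a generic $\omega$ has simple zeros, and locally these are
non-constant holomorphic functions of $\omega$. We can therefore choose a small ball of differentials whose zeros
are simple and lie in the given subset.

For $\gamma\in H_1(M^2,D;{\mathbb Z})$ with $\partial\gamma=\sum m_xx$, the period $I_\gamma(\omega)=\int_\gamma\omega$
is holomorphic in this ball. Choose $\omega$ outside the zero sets of the countably many functions
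${\rm Im}\,I_\gamma$ which do not vanish identically. If now ${\rm Im}\,I_\gamma(\omega)=0$, then $I_\gamma$ is
constant. Its first derivative in a direction $\omega_1$ is $\int_\gamma\omega_1$, because the end points are zeros of
$\omega$. Differentiating once more, we get
$$
\sum_{x\in D}m_x\,{\rm Res}_x\frac{\omega_1\omega_2}{\omega}=0
$$
for all holomorphic $\omega_1,\omega_2$.

If the curve is not hyperelliptic, the products $\omega_1\omega_2$ span the holomorphic quadratic differentials by
M.~Noether's theorem \cite{GH}. The residues are then arbitrary numbers with zero sum. So all the $m_x$ are equal,
and therefore they are zero. In this case we split $D$ into pairs $\{x,x'\}$ in any way.

If the curve is $y^2=Q(t)$, then $\omega=q(t)dt/y$, and we may assume that $q$ has degree $g-1$.
The zeros come in conjugate pairs $\{x,x'\}$. The forms $\omega_1\omega_2/\omega$ span the space of all
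$r(t)dt/(q(t)y)$ with $\deg r\le2g-2$. Their residues at $x$ and $x'$ are opposite and otherwise arbitrary.
So in both cases $m_x=m_{x'}$.

Put $\theta_x=\sigma_x$ for all $x$ in the pairs with $\sigma_x=\sigma_{x'}$, and $\theta_x=i\sigma_x$ in the other pairs.
Then $\theta_x\theta_{x'}=1$. Hence the character $\gamma\mapsto\prod\theta_x^{m_x}$ is trivial on all $\gamma$ with
${\rm Im}\,I_\gamma(\omega)=0$. By Kronecker's theorem it is a limit of the characters
$\gamma\mapsto\exp(\tau\int_\gamma(\omega-\bar\omega))$ along a sequence $\tau\to+\infty$.
Represent the small discrepancy by an imaginary closed form $\varepsilon$ vanishing on the discs, and obtain $\theta$ by
integration. $\square$

\medskip
Fix $n\ge0$ and a differential $\omega$ from Lemma 2 whose zeros are $n$-regular. Let $D'$ be the set of zeros of type
(a), and put $n_x=n$ for them. Let $D''$ be the set of zeros of type (b), and put $n_x=k<n$ for them.
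Let $Z=\sum n_xx$.

\begin{theorem}
In both problems
$$
m(\lambda)\le(b-\deg Z-g+1)_++(\deg Z+|D''|-b-g+1)_+ .
$$
\end{theorem}

{\bf Proof.} Near each zero choose a coordinate in which $\omega=z\,dz$. After multiplying $\omega$ by a large positive
constant, we may assume that the discs $|z|\le5$ are disjoint and that (a) or (b) holds on each of them.
Apply Lemma 2 with these discs and with $\sigma_x={\rm sign}\,c_{n_x}(x)$. On the disc around $x$ we then have
$\theta=\theta_xe^{\tau(z^2-\bar z^2)/2}$. In the closed problem we fix generic fluxes.

By Lemma 1 the space of $L^2$ solutions of
\begin{equation}\label{tw}
(\nabla+\tau\omega)\nb\psi=w\psi
\end{equation}
has dimension at least $m(\lambda)$. For these solutions, (\ref{lap}) holds with $\nabla+\tau\omega$ in place of $\nabla$.

Let $M_r$ be the complement of the discs $|z|\le r$. Norms without an index are $L^2$ norms.
We call a term {\it negligible} if it is $O(\tau^{-\infty})\|\psi\|$ in every Sobolev norm.
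We omit such terms from the formulae, and justify this in (\ref{crude}) below.

\medskip
{\it Step 1. Splitting away from the zeros.}
Regard (\ref{tw}) as a semiclassical equation with the small parameter $1/\tau$. It is elliptic, also at
infinity in the fibres, outside two sections of $T^*M^2$: the zero section and the graph of
$-2\,{\rm Im}\,\omega$. These are disjoint over $M_{1/4}$.

Choose a semiclassical pseudodifferential operator $A$ which over $M_{1/4}$ is microlocally the
identity near the first section and zero near the second. Put
$$
u=A\psi,\qquad v=\theta(1-A)\psi,\qquad\mbox{so that}\quad \psi=u+\theta^{-1}v .
$$
We use the standard microlocal elliptic estimate \cite[Appendix E]{DZ}. The commutator of $A$ with the operator
in (\ref{tw}) is microsupported, over $M_{1/4}$, in the elliptic set. So on $M_{1/2}$ both $u$ and $\theta^{-1}v$ solve
(\ref{tw}) up to negligible terms, and both $u$ and $v$ are microlocalised at the zero section.
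Explicitly,
$$
(\nabla+\tau\omega)\nb u=wu,\qquad
(\nb+\tau\bar\omega+\varepsilon^{0,1})(\nabla+\varepsilon^{1,0})v=(w-\kappa)v .
$$
Divided by $\tau$, the left factors are elliptic at the zero section. Their microlocal parametrices are bounded in the
ordinary Sobolev spaces $H^s$, uniformly in $\tau$. Hence $\nb u$ and $(\nabla+\varepsilon^{1,0})v$ are locally
bounded in $H^s$ by $C\tau^{-1}$ times the $H^s$ norms of $u$ and $v$. Elliptic regularity for $\nb$ and $\nabla$
and induction on $s$ give, for $1/2<r'<r$,
\begin{equation}\label{split}
\begin{aligned}
\|u\|_{H^s(M_r)}+\tau\|\nb u\|_{H^s(M_r)}&\le C\|u\|_{M_{r'}},\\
\|v\|_{H^s(M_r)}+\tau\|(\nabla+\varepsilon^{1,0})v\|_{H^s(M_r)}&\le C\|v\|_{M_{r'}} .
\end{aligned}
\end{equation}

\medskip
{\it Step 2. Laplace transformations near the zeros.}
On the annulus $r<|z|<4$ apply the Laplace transformations to the two parts of $\psi$ separately.
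For $j\le n_x+1$ we get $\psi_j=u_j+\theta^{-1}v_j$, where
$$
u_{j+1}=\nb_ju_j,\qquad v_{j+1}=(\nb_j+\tau\bar z)v_j,\qquad
u_{j+1}=\frac{w_ju_j-\nabla u_{j+1}}{\tau z}.
$$
By (\ref{split}) all the $u_j$ are bounded in every $H^s$ by $C\|u\|_{M_{r'}}$. Iterating the last relation, we obtain
in every $H^s$
\begin{equation}\label{ann}
u_j=\frac{c_j\,u}{(\tau z)^j}+O(\tau^{-j-1})\|u\|_{M_{r'}},\qquad
v_j=(\tau\bar z)^jv+O(\tau^{j-1})\|v\|_{M_{r'}} .
\end{equation}
If $x\in D''$, then $w_{n_x}\equiv0$, and the same iteration shows that $u_{n_x+1}$ is negligible.

On the whole disc around $x$ define
$$
\begin{array}{lll}
\uu_x=\tau^{n-1}c_n^{-1}(\nabla+\tau z)\psi_n,\quad&\vv_x=\tau^{n-1}\theta\psi_{n+1},&x\in D',\\[1mm]
\uu_x=\tau^{k}c_k^{-1}\psi_k,&\vv_x=\tau^{2n-k-1}\theta\psi_{k+1},\quad&x\in D'',\ k=n_x .
\end{array}
$$
Put $X(r)=\|u\|_{M_r}+\tau^{2n}\|v\|_{M_r}$. Let $a_x=n-1$ for $x\in D'$ and $a_x=n_x$ for $x\in D''$.
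Since $(\nabla+\tau z)\theta^{-1}=\theta^{-1}\nabla$ on the disc, (\ref{ann}) implies that on the annulus
\begin{equation}\label{match}
\|\uu_x-z^{-a_x}u\|+\|\vv_x-\tau^{2n}\bar z^{\,n_x+1}v\|\le C\tau^{-1}X(r').
\end{equation}

\medskip
{\it Step 3. Gluing.}
Use a partition of unity on $2<|z|<3$ to glue $u$ and the $\uu_x$ into a section $\uu$ of $E(D'-Z)$, with the
transition functions $z^{-a_x}$. In the same way glue $\tau^{2n}v$ and the $\vv_x$ into a section $\vv$ of
$E\otimes\overline{{\cal O}(Z+D)}$, with the transition functions $\bar z^{\,n_x+1}$.
Put $X=\|\uu\|+\|\vv\|$.

For $1/2<r'<r\le1$, the estimate (\ref{match}) gives $X(r)\le CX+C\tau^{-1}X(r')$.
We also have $X(1/2)\le C\tau^{2n}\|\psi\|$. Iterating over a finite sequence of radii of arbitrary length, we get
$X(r)\le CX$ up to a negligible term. By (\ref{match}) the norms of $\uu_x$ and $\vv_x$ on $|z|<4$ are then
bounded by $CX$ as well.

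Let $x\in D'$ and $\phi=\tau^n\psi_n$. By definition
\begin{equation}\label{phi}
(\nabla+\tau z)\phi=\tau c_n\uu_x,\qquad \nb_n\phi=\tau\theta^{-1}\vv_x .
\end{equation}
A compactly supported function $f$ satisfies $\|\partial f\|=\|\bar\partial f\|$ and
$\|f\|^2\le2\|zf\|\,\|\partial f\|$. For large $\tau$ this gives
$$
\tau^{1/2}\|f\|\le C\bigl(\|(\nabla+\tau z)f\|+\|\nb_nf\|\bigr).
$$
Apply this to $\phi$ multiplied by a cut-off function which equals one on $|z|\le3$.
On $3<|z|<4$ we have $\|\phi\|\le CX$ by (\ref{ann}). Hence
\begin{equation}\label{phib}
\|\phi\|_{|z|<3}\le C\tau^{1/2}X .
\end{equation}

In each disc $\psi$ is recovered from $\psi_{n_x}$ by the relations $\psi_j=w_j^{-1}(\nabla+\tau z)\psi_{j+1}$.
Interior estimates for the second order elliptic equation satisfied by $\psi_{n_x}$ lose only powers of $\tau$.
Since also $\|\psi\|_{M_1}\le X(1)$, we obtain $\|\psi\|\le\tau^CX+O(\tau^{-\infty})\|\psi\|$. Thus for large $\tau$
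\begin{equation}\label{crude}
\|\psi\|\le2\tau^CX .
\end{equation}
So all the omitted terms are $O(\tau^{-\infty})X$, and the map $\psi\mapsto(\uu,\vv)$ is injective.

By (\ref{lap}) we have
$$
\begin{array}{lll}
\nb\uu_x=\tau^{-1}c_n^{-1}w_{n-1}\phi,&\nabla\vv_x=\tau^{-1}\theta w_n\phi,\quad&x\in D',\\[1mm]
\nb\uu_x=\tau^{2k+1-2n}c_k^{-1}\theta^{-1}\vv_x,\quad&\nabla\vv_x=0,&x\in D'' .
\end{array}
$$
On $|z|<3$ all these expressions are $O(\tau^{-1/2})X$. The terms coming from the partition of unity are controlled by
(\ref{match}), and the exterior terms by (\ref{split}). Therefore
\begin{equation}\label{dbar}
\|\nb\uu\|+\|\nabla\vv\|=o(1)X ,
\end{equation}
uniformly in $\psi$.

\medskip
{\it Step 4. The condition at the zeros.}
Let $x\in D'$ and $\Phi=e^{\tau z^2/2}\phi$. On the segment $z=it$, $|t|\le1$, the equations (\ref{phi}) give
$$
i(\nabla-\nb_n)\Phi=i\tau e^{-\tau t^2/2}\bigl(c_n\uu-\theta_x^{-1}\vv\bigr).
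$$
The left side is $\rho^{-1}\partial_t(\rho\Phi)$ for a smooth scalar function $\rho$, independent of $\tau$, with $\rho(0)=1$.
At the ends of the segment $\Phi=O(\tau^Ce^{-\tau/2})X$. Hence
\begin{equation}\label{gauss}
\tau^{1/2}\int_{-1}^1e^{-\tau t^2/2}\rho\,\bigl(c_n\uu-\theta_x^{-1}\vv\bigr)\,dt=o(1)X .
\end{equation}
On $|z|<2$ the section $\uu$ is a holomorphic section of norm $O(X)$ plus a remainder of $H^1$ norm $O(\tau^{-1/2})X$.
The same is true for $\vv$, with an antiholomorphic section. The Gaussian in (\ref{gauss}), with its factor $\tau^{1/2}$,
has $L^2$ norm $O(\tau^{1/4})$. So by the trace theorem the remainders contribute $O(\tau^{-1/4})X$.

Let $[\uu]_x$ and $[\vv]_x$ be the mean values over $|z|<1$, taken respectively in a holomorphic and an antiholomorphic
local frame, the two frames being equal at $x$. For holomorphic $\uu$ and antiholomorphic $\vv$ these are just the values at $x$.
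Now (\ref{gauss}) becomes
\begin{equation}\label{cond}
[\vv]_x-\gamma_x[\uu]_x=o(1)X,\qquad \gamma_x=\theta_xc_n(x).
\end{equation}
By our choice of the signs, every $\gamma_x$ is a positive multiple of $1$ or of $i$.

\medskip
{\it Step 5. The limiting problem.}
Consider the closed operator
$$
{\cal A}(\uu,\vv)=\bigl(\nb\uu,\ \nabla\vv,\ ([\vv]_x-\gamma_x[\uu]_x)_{x\in D'}\bigr),
$$
which does not depend on $\tau$. Fix $\delta>0$. By (\ref{dbar}) and (\ref{cond}), for large $\tau$ we have
$\|{\cal A}(\uu,\vv)\|\le\delta\|(\uu,\vv)\|$ for all the pairs coming from solutions of (\ref{tw}).
So the spectral projection of $|{\cal A}|$ for $[0,2\delta]$ is injective on these pairs.
Its range has finite dimension, because ${\cal A}^*{\cal A}\ge\nb^*\nb\oplus\nabla^*\nabla$.
Letting $\delta\to0$, we conclude that
$$
m(\lambda)\le\dim\ker{\cal A}.
$$

Let $(\uu,\vv)\in\ker{\cal A}$. Away from $D$ these are a holomorphic and an antiholomorphic section of $E$.
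Their Hermitian product $\langle\uu,\vv\rangle$ is therefore a holomorphic function on $M^2\setminus D$.
In the local frames near $x$, the differential $\langle\uu,\vv\rangle\,\omega$ is
$$
z^{a_x-n_x}\langle\uu_x,\vv_x\rangle\,dz ,
$$
where $\uu_x,\vv_x$ now denote the local representatives. It is regular at $D''$, and at $x\in D'$ it has at most a simple pole,
with residue $\bar\gamma_x\|\uu_x(0)\|^2$. The sum of the residues is zero, while all the $\gamma_x$ lie in one open
half-plane. Hence $\uu_x(0)=\vv_x(0)=0$ for all $x\in D'$. This means that
$$
\uu\in H^0\bigl(E(-Z)\bigr),\qquad \bar\vv\in H^0\bigl(\bar E(Z+D'')\bigr),
$$
and the theorem follows from (\ref{h0}). $\square$

\section{Classification of the levels and examples}

Suppose first that the chain does not terminate. Take an integer $n_0>b$. Since $T_{n_0}\not\equiv0$, there is an open set
on which $w_0,\dots,w_{n_0-1}$ are nonzero. As $g\ge2$, the differentials having a zero in this set form a non-empty open set.
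Choose among them a differential from Lemma 2 whose zeros are $n_0$-regular.

Let $Z_n$ and $D''_n$ be the corresponding data for $n\le n_0$. Then $\deg Z_{n_0}\ge n_0$, and for $n\ge1$
$$
\deg Z_n+|D_n''|=\deg Z_{n-1}+2g-2 .
$$
Take the first $n$ with $\deg Z_n\ge b-g+1$. If $n\ge1$, then $\deg Z_n+|D''_n|<b+g-1$. If $n=0$, the same inequality
is obvious. So both terms in Theorem 3 vanish, and $m(\lambda)=0$.

Suppose now that the chain terminates at step $N$. By Theorem 1, for any $n\le N$ we can take all the zeros of $\omega$ to
be of type (a). Theorem 3 then reads
$$
m(\lambda)\le\bigl(|b-n(2g-2)|-g+1\bigr)_+ .
$$
If $b\le(2N+1)(g-1)$, the right side is zero for some $n\le N$. Otherwise we take $n=N$ and get the bound
$b-(2N+1)(g-1)$, which is attained by Theorem 2.

Finally, $T_n$ is a polynomial in $\lambda$. By (\ref{chain}) we have $w_j=w+O(1)$ as $\lambda\to\infty$, so
by (\ref{T}) its degree at every point is $n(n+1)/2$. Altogether we have obtained the following classification.

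\begin{theorem}
Let $L$ be a Schr\"odinger operator with smooth metric, magnetic field and potential on a closed surface of genus $g\ge2$,
with total flux $2\pi b\ge0$. For a real $\lambda$ the following conditions are equivalent:

\noindent 1) $\lambda$ is an eigenvalue of the periodic operator on the universal covering;

\noindent 2) the Laplace chain of $L-\lambda$ terminates at a step $N$ with $b>(2N+1)(g-1)$;

\noindent 3) $T_n\equiv0$ on $M^2$, where $n$ is the number of integers $N\ge0$ with $b>(2N+1)(g-1)$.

\noindent If $b$ is an integer, they are also equivalent to

\noindent 4) $\lambda$ is an eigenvalue of $L$ on $M^2$ for all values of the Aharonov-Bohm fluxes.

\noindent When these conditions hold, the multiplicity in both problems is
$$
m(\lambda)=b-(2N+1)(g-1),
$$
and $\lambda$ satisfies the quantisation condition (\ref{energy}). There are at most $n(n+1)/2$ such levels.
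\end{theorem}

{\bf Example 1. Landau problem.} Let $K=-1$, $U=0$ and $B={\rm const}$, so that $b=(2g-2)B$.
From (\ref{toda}) we find $W_j=(2j+1)B-j(j+1)-\lambda$. The levels are therefore
$$
\lambda_N=(2N+1)B-N(N+1),\qquad N<B-\tfrac12,
$$
with multiplicities $(2g-2)(B-N-\frac12)$. These are the levels described in \cite{Co,FV}. On the closed surface
every other number is an eigenvalue only for a proper analytic subset of the fluxes.

\medskip
{\bf Example 2. The first two steps.} For $b\le g-1$ there are no levels at all. For $g-1<b\le3(g-1)$ a level exists
exactly when $U+B$ is constant, that is, when $L$ is factorisable up to a shift. For $3(g-1)<b\le5(g-1)$ there is just
one further possibility: $W=U+B-\lambda$ is not identically zero and satisfies, away from its zeros, the Liouville equation
$$
\Delta_h\ln|W|=W+2B+2K .
$$

Zeros do occur here. Let $q\not\equiv0$ be a holomorphic section, with $s$ zeros, of a Hermitian holomorphic line bundle, and put
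$W=-C|q|^2$. The Liouville equation defines a smooth field $B$ with
$$
b=2g-2-s+\frac{C}{4\pi}\int_{M^2}|q|^2d\sigma .
$$
Take $U=W-B$ and $C$ large. Then $\lambda=0$ is a level of multiplicity $b-3(g-1)$. For $s>0$ the first Laplace
transformation is singular, so the classification would be false if only nonsingular chains were allowed.

\medskip
{\bf Example 3. A spectral characterisation of the Landau operator.} Let $b>5(g-1)$, and suppose that $L$ has three levels with
multiplicities $b-(g-1)$, $b-3(g-1)$ and $b-5(g-1)$. The corresponding chains terminate at the steps $0$, $1$ and $2$.
The first level shows that $U+B$ is constant. Then $W_1=W_0+2B+2K$, and the second level shows that $B+K$ is constant.
Then $W_2=2W_1-W_0+2K$, and the third level shows that $K$ is constant. So the curvature, the field and the potential
are all constant. This is a spectral counterpart of the classification of factorisation chains in \cite{FV}.

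\medskip
{\bf Remark.} The proof of Theorem 3 depends on the zeros of a holomorphic differential, and we make no claim about the torus.
Nor do our arguments determine the nature of the continuous spectrum on the universal covering.

\end{document}
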